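\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A harmonic oscillator with arbitrary position-dependent mass\\
and a universal error bound for the WKB rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The WKB rule gives the exact levels of a harmonic oscillator with mass
$m(x)=m_0/f(x)^2$ when $f$ is linear, since that system is a Morse
oscillator in a deformed space. We extend this fact to an inequality for
every $f$ with bounded second derivative. The error in the quantum number
is at most $C\eta$, where $\eta=(\hbar/m_0\omega_0)\sup|f''|$ and $C$ is an
absolute constant. The bound holds for every $\hbar$ and every level, from
the ground state to the dissociation threshold, and it vanishes for linear
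$f$. After Dunham's correction, of size at most $\eta/16$, is subtracted,
the error of the $n$th level is at most $C\eta[\eta+1/(n+1)]^{1/3}$. The
order $\eta$ and the exponent $1/3$ are optimal. The derivation compares the
system, at each position, with a tangent Morse oscillator. Lastly, we count
the bound states and obtain a semiclassical limit that is uniform over all
of them.
\end{abstract}

\maketitle

\section{Introduction}

Quantum systems with position-dependent mass (PDM) describe carriers in
graded semiconductors \cite{vonroos} and particles in deformed spaces.
Costa Filho {\it et al.} \cite{costafilho} found that a harmonic oscillator
in one such space is a Morse oscillator. Da Costa and Borges \cite{dcb}
formulated that problem with a Hermitian momentum and the mass
\begin{equation}\label{eq:dcb}
 m(x)=\frac{m_0}{(1+\gamma x)^2},
\end{equation}
and showed that the WKB (Bohr--Sommerfeld) rule reproduces all its levels.
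Other solvable masses, and their coherent states, are treated in
Refs.~\cite{bagchi,dgp,dsg,dgr}. These solutions do not tell how much of
the exactness is left when the mass is changed arbitrarily.

For general wells the rigorous results are semiclassical. Yafaev
\cite{yafaev} proved that the error in the quantum number is $O(\hbar)$ near
a fixed noncritical energy. Kristiansen and Szmolyan \cite{ks} covered all
bounded energies of smooth confining wells. Dong, Miller and Young
\cite{dmy} obtained an error $O(\hbar)$ for $C^5$ wells, uniformly from the
bottom up to a fixed energy. The constants in these theorems depend on the
potential and on the energy window. The estimates do not reach the
dissociation threshold, and they do not become smaller when the well is
close to a Morse well. Uniformity at the threshold has been proved for
scattering by exponentially decaying barriers \cite{cdst}, while for wells
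with tails $-y^{-\alpha}$, $\alpha>2$, the rule is known to fail there
\cite{ft}.

We obtain a bound with an absolute constant, valid for all levels and all
$\hbar$, which is proportional to the departure of the mass from
Eq.~(\ref{eq:dcb}). The method descends from that of comparison equations
\cite{mg}; solvable reference potentials have also been used to approximate
WKB corrections \cite{trunov}. Here the comparison system changes from
point to point, and its solutions are estimated along progressive paths in
the complex plane, as in Olver's theory \cite{olver}.

The paper is organized as follows. Section~\ref{sec:space} defines the
system and states the bounds. Section~\ref{sec:morse} studies the tangent
Morse oscillators. Next, Sec.~\ref{sec:proof} derives the bounds. Their
sharpness and their consequences are analyzed in Sec.~\ref{sec:sharp}.

\section{Deformed space for an arbitrary mass}\label{sec:space}

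\subsection{Classical and quantum formalisms}

Let $m(x)=m_0/f(x)^2$ on an interval $(x_-,x_+)$ containing the origin. We
assume that $f>0$, that $f(0)=1$, that $f'$ is Lipschitz, and that $f\to0$
at each finite endpoint. With the ordering of Refs.~\cite{dcb,mm},
\begin{equation}
 \hat H=\frac{(f^{1/2}\hat p f^{1/2})^2}{2m_0}+\frac12m_0\omega_0^2x^2 .
\end{equation}
Put $x_0^2=\hbar/m_0\omega_0$ and $E=m_0\omega_0^2A^2/2$, so that $A$ is the
classical amplitude. In terms of the deformed position $y=\int_0^x dx/f$, the
deformed derivative $D=f\,d/dx=d/dy$ and the field $u=f^{1/2}\Psi$, the
Schr\"odinger equation is
\begin{equation}\label{eq:schr}
 -x_0^4D^2u+x^2u=A^2u .
\end{equation}

We take the Friedrichs extension. Below the threshold
$E_{\rm th}=\frac12m_0\omega_0^2\min(x_-^2,x_+^2)\le\infty$ the spectrum
consists of simple levels $E_0<E_1<\cdots$, with amplitudes $A_n$. The $n$th
eigenfunction has $n$ nodes and is the principal solution at both ends
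\cite{nz}. In a forbidden region a principal solution has no zeros, and its
modulus does not increase outwards \cite{hartman}.

The classical action, in units of $2\pi\hbar$, and the error of the WKB rule
are
\begin{equation}
 \nu(E)=\frac1{\pi x_0^2}\int_{-A}^{A}\frac{\sqrt{A^2-x^2}}{f(x)}\,dx,
 \qquad \delta_n=\nu(E_n)-n-\frac12 .
\end{equation}

\subsection{Quantization rule with error bounds}

Define
\begin{equation}\label{eq:defs}
 \eta=x_0^2\operatorname*{ess\,sup}|f''|,\qquad
 \delta_n^{(1)}=\frac{x_0^2}{24\pi}\int_0^\pi
 f''(A_n\cos\theta)\,(1+\sin^2\theta)\,d\theta .
\end{equation}
The second quantity is Dunham's correction \cite{dunham} written in terms of
the mass, and $|\delta_n^{(1)}|\le\eta/16$. Our main result is the following.

\emph{There is an absolute constant $C$ such that, for every mass as above,
every $\hbar>0$ and every level $E_n<E_{\rm th}$,}
\begin{subequations}\label{eq:main}
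\begin{align}
 |\delta_n|&\le C\eta, \label{eq:main-a}\\
 |\delta_n-\delta_n^{(1)}|&\le C\eta\left(\eta+\frac1{n+1}\right)^{1/3}.
 \label{eq:main-b}
\end{align}
\end{subequations}
No bound on $f$, $1/f$ or $f'$ enters. The case $\eta=0$ is
Eq.~(\ref{eq:dcb}), and gives the exact spectrum of Ref.~\cite{dcb}. The
result applies equally to a constant mass in a well
$U(y)=m_0\omega_0^2x(y)^2/2$, for which $f=x_y$ and
$f''=(\ln x_y)_{yy}/x_y$.

To derive Eqs.~(\ref{eq:main}), fix a level, measure $x$ in units of $A_n$,
and absorb the factor $x_0^2/A_n^2$ into $f$. In these reduced variables,
\begin{equation}\label{eq:red}
 D^2u+p^2u=0,\qquad p=\sqrt{1-x^2},\qquad |f''|\le\eta,
\end{equation}
with $u$ real, $f>0$ on $[-1,1]$, and
\begin{equation}
 \pi\nu=\int_{-1}^1\frac pf\,dx,\qquad
 \pi\delta_n^{(1)}=\int_{-1}^1kf''\,dx,\qquad k(x)=\frac{2-x^2}{24p}.
\end{equation}
We write $g=p'/2p=-x/2p^2$, $d=1-|x|$ and $h=\max_{[-1,1]}(f+|f'|)$. The
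symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only,
unless stated otherwise.

\subsection{Two preliminary bounds}

First we show that
\begin{equation}\label{eq:crude}
 |\delta_n|\lesssim1+\eta .
\end{equation}
It suffices to compare the number of nodes with the action on $[0,1]$, since
$[-1,0]$ is treated in the same way. Let $K=4+\eta$. Let $d_1$ be the
smallest $d\in(0,1]$ with $f(1-d)=Kd^{3/2}$, or $d_1=1$ if there is none.

For $d\le d_1$, comparison of $f$ with its chord gives
\[
 f\ge Kd_1^{1/2}d-\eta d_1d/2\ge2d_1^{1/2}d .
\]
This interval contributes at most $\sqrt2$ to $\int p\,dx/f$. It contains at
most one node, by Sturm comparison with the solution
$J_0(\sqrt{2d/d_1})>0$ of $(2d_1^{1/2}d\,u')'+d_1^{-1/2}u=0$.

If $d_1<1$, the positivity of $f$ at $d=0$ and $d=2d_1$ gives
$|f'(1-d_1)|\le2Kd_1^{1/2}$. For $d_1\le d\le1$ it follows that
$f/d+|f'|\lesssim Kd_1^{1/2}+\eta d$. Hence $B=gf/p$ satisfies
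$|B|\lesssim K$ and $\int(|B'|+|gB|)\,dx\lesssim K$ on this interval. The
Pr\"ufer angle, $\tan\vartheta=pu/Du$, obeys
\[
 \vartheta'=\frac pf+g\sin2\vartheta,\qquad
 g\sin2\vartheta=-\frac B2(\cos2\vartheta)'-gB\sin^22\vartheta .
\]
An integration by parts shows that its increment is $\int p\,dx/f+O(K)$.
Since $\vartheta$ crosses a multiple of $\pi$, upwards, exactly at each node,
Eq.~(\ref{eq:crude}) follows.

Equation~(\ref{eq:crude}) implies Eqs.~(\ref{eq:main}) when $\eta$ exceeds any
fixed positive number. From now on $\eta\le\eta_0$, where $\eta_0\le1/2$ is a
small absolute constant.

The second bound is
\begin{equation}\label{eq:h}
 f(\pm1)\le10,\qquad h\lesssim\max f(\pm1)+\eta\lesssim1 .
\end{equation}
Expanding $\int[Du+(1+x)u/2]^2dy\ge0$ for a test function $u$, we get
\begin{equation}\label{eq:form}
 \int\left[(Du)^2+(x^2-1)u^2\right]dy\ge
 \frac14\int\left[2f-(1+x)(5-3x)\right]u^2\,dy .
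\end{equation}
Suppose that $f(1)\ge\max\{10,f(-1)\}$. The function $f$ differs from its
secant through $x=\pm1$ by at most $\eta|1-x^2|/2$. Thus $f\ge4(1+x)$ on
$[-1,1]$ and $f\ge9$ on $[1,5/3]$, and the bracket on the right is positive
everywhere. By Fatou's lemma Eq.~(\ref{eq:form}) extends to the
eigenfunction, for which its left side vanishes. This contradiction and its
mirror image prove the first part of Eq.~(\ref{eq:h}). The second part
follows by comparison with the same secant.

\section{Tangent Morse oscillators}\label{sec:morse}

Fix $x\in[-1,1]$, and put $f=f(x)$ and $s=f'(x)$. The tangent line
$\ell(\zeta)=f+s(\zeta-x)$ defines an oscillator of the type
(\ref{eq:dcb}),
\begin{equation}\label{eq:tangent}
 \ell(\ell F')'+p(\zeta)^2F=0 ,
\end{equation}
which we study for $\im\zeta\ge0$, with $\re p\ge0$. The line may vanish
between the turning points. To keep track of its zero we use
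\begin{equation}
 R=\frac f{|s|},\qquad \sigma=\frac{|s|+sx}{f}=\frac{1+x\sgn s}{R}.
\end{equation}
If $\sigma\le2$, then $\ell(0)\ge0$ and $|s|d\le2f$. If $\sigma\ge3/2$, the
point $x-\frac32R\sgn s$ lies in $[-1,1]$. The true profile is positive there
and at most $-f/2+9\eta R^2/8$, so
\begin{equation}\label{eq:slope}
 |s|\le\tfrac94\eta R\qquad(\sigma\ge3/2).
\end{equation}

\subsection{Complex waves}

With $S=\int_x^\zeta p\,d\zeta/\ell$, the substitution
\begin{equation}\label{eq:ab}
 F=p^{-1/2}e^{iS}(a+b),\qquad \ell F'=ip^{1/2}e^{iS}(a-b)
\end{equation}
turns Eq.~(\ref{eq:tangent}) into a system for $v=(a,b)$,
\begin{equation}\label{eq:system}
 v'=Mv,\qquad M=\begin{pmatrix}0&g\\ g&\Lambda\end{pmatrix},\qquad
 \Lambda=-\frac{2ip}{\ell}.
\end{equation}
A path is progressive if $\re(\Lambda\,d\zeta)\ge0$ on it. Propagation
backwards along such a path has norm at most $\exp\int|g\,d\zeta|$.

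On the ray $\zeta=x+it$ we have $\Lambda\,d\zeta=2p\,dt/\ell$,
$\re p\,\im p=-xt$ and $(\re p)^2\ge\re p^2\ge t^2$. Therefore
\[
 \re p\;\re(p\bar\ell)=f(\re p)^2-sxt^2\ge t^2\ell(0),
\]
and the whole ray is progressive if $\sigma\le2$. Its part $t\le R/4$ is always
progressive, because $|\arg p|\le\pi/4$ for $|\re\zeta|\le1$.

Let $r$ be the distance from $\zeta$ to $\{\pm1\}$, and define
\begin{equation}
 P=\sqrt{r(1+r)}\asymp|p|,\qquad \varepsilon=\frac{f+|s|r}{rP}.
\end{equation}
The functions $r^{1/2}/P$, $P/r$, $\varepsilon P$ and $r^{1/2}\varepsilon$ do
not increase with $r$. These facts control the integrals below. On the ray
$r\asymp d+t$, and integration of
$|g|\le\frac14(|\zeta-1|^{-1}+|\zeta+1|^{-1})$ bounds the propagator from
$\tau$ down to $t$:
\begin{equation}\label{eq:prop}
 \|T(t,\tau)\|\lesssim[P(\tau)/P(t)]^{1/2}.
\end{equation}

We use the truncated WKB series $V=\sum_{j=0}^3v_j$, where $v_j=(a_j,b_j)$,
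$v_0=(1,0)$, and
\begin{equation}
 b_{j+1}=\frac{b_j'-ga_j}{\Lambda},\qquad
 a_{j+1}=-\int_\zeta^{\zeta+i\infty}gb_{j+1}\,d\zeta .
\end{equation}
It satisfies $V'-MV=(0,\rho)$ with $\rho=b_3'-ga_3$. Below, $\partial_s$ is
taken at fixed $x$, $f$ and $\zeta$. All our paths satisfy
$|\zeta-x|\lesssim r$, and there
\[
 |g|\lesssim1/r,\qquad |\Lambda^{-1}|\lesssim\varepsilon r,\qquad
 |\partial_s\Lambda^{-1}|\lesssim r/P .
\]
Each $\zeta$-derivative costs a further factor $1/r$. Induction on $j$, with
the same rule for derivatives, gives
\begin{equation}\label{eq:coef}
 \|v_j\|\lesssim\varepsilon^j,\quad
 \|\partial_sv_j\|\lesssim\frac{\varepsilon^{j-1}}P\quad(j\ge1),\qquad
 |\rho|\lesssim\frac{\varepsilon^3}r,\quad
 |\partial_s\rho|\lesssim\frac{\varepsilon^2}{rP}.
\end{equation}
In particular $b_1=i\zeta\ell/4p^3$, so that $\partial_sb_1(x)=0$ and
\begin{equation}\label{eq:kernel}
 \partial_sa_1(x)=\frac i8\left[\frac1{3p^3}-\frac1p
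 -\frac{x\zeta^3}{3p^3}\right]_{\zeta=x}^{x+i\infty}
 =-\frac x{24}+ik(x).
\end{equation}

We need two exact solutions, both fixed by the condition $v=V$ at a height
$t=L$.

(i) For $\sigma<2$, the solution $v_\infty$ is the limit $L\to\infty$.

(ii) For $\sigma>3/2$, the solution $v_R$ has $L=R/4$. A subscript $1$ on
$r$, $P$ and $\varepsilon$ denotes their values at $\zeta_1=x+iR/4$. By
Eq.~(\ref{eq:slope}),
\begin{equation}\label{eq:eps1}
 \varepsilon_1\asymp|s|/P_1\lesssim\eta .
\end{equation}

\subsection{Dependence on the slope}

Let $t_*$ be the least $t\ge0$ with $\varepsilon\le1$, and $P_*=P(t_*)$. We take
$L\ge t_*$, which in case (ii) follows from Eq.~(\ref{eq:eps1}), and hold $L$
fixed when differentiating. If $|s|d\le2f$, then $|\ell|\asymp f+|s|r$ on the
ray, and
\begin{equation}\label{eq:Ls}
 |\partial_s\Lambda|=\frac{2|p|t}{|\ell|^2}\lesssim\frac1{rP\varepsilon^2},
 \qquad
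 \int_0^t|\partial_s\Lambda|\,d\tau\lesssim\frac1{P(t)\varepsilon(t)^2}.
\end{equation}
If $|s|d>2f$, only case (ii) occurs. Then $r$, $P$ and $\varepsilon$ are
constant on the segment up to absolute factors, $t_*=0$, and the integral
bound in Eq.~(\ref{eq:Ls}) still holds, since
$PR^2/f^2\asymp1/P\varepsilon^2$. In either situation, variation of constants
gives, for $t\ge t_*$,
\begin{subequations}\label{eq:err}
\begin{align}
 \|v-V\|&\lesssim\int_t^L\left[\frac{P(\tau)}{P(t)}\right]^{1/2}
 \frac{\varepsilon^3}{r}\,d\tau\lesssim\varepsilon(t)^3,\label{eq:err-a}\\
 \|\partial_s(v-V)\|&\lesssim\int_t^L\left[\frac{P(\tau)}{P(t)}\right]^{1/2}
 \left(|\partial_s\Lambda|\varepsilon^3+\frac{\varepsilon^2}{rP}\right)d\tau
 \lesssim\frac{\varepsilon(t)}{P(t)} .
\end{align}
\end{subequations}
For $t\le t_*$, Eq.~(\ref{eq:prop}) gives $\|v\|\lesssim(P_*/P)^{1/2}$. A second
variation of constants, with
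$\int_0^{t_*}|\partial_s\Lambda|\,dt\lesssim1/P_*$, then yields, for $|x|<1$,
\begin{equation}\label{eq:key}
 \|v(x)\|\lesssim(P_*/p)^{1/2},\qquad
 \|\partial_sv(x)\|\lesssim(P_*p)^{-1/2}.
\end{equation}
The product of these two bounds is $1/p$, whatever the values of $f$ and $s$.
If $\varepsilon_0=\varepsilon|_{t=0}\le1$, Eqs.~(\ref{eq:coef}),
(\ref{eq:kernel}) and (\ref{eq:err}) give the finer statement
\begin{equation}\label{eq:fine}
 v(x)=(1,0)+O(\varepsilon_0),\qquad
 \partial_sv(x)=\left(ik-\frac x{24}\right)v(x)+O(\varepsilon_0/p).
\end{equation}

These estimates also justify the limit in (i). At a fixed point, the solutions
with heights $L$ and $L'>L$ differ by at most a multiple of
$P(L)^{1/2}\varepsilon(L)^3$, and their $s$-derivatives by a multiple of
$P(L)^{-1/2}\varepsilon(L)$. Both tend to zero. The $f$-derivatives obey the
same bounds with a factor $1/d$. Thus $v_\infty$ exists and is $C^1$ in the
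parameters of the line.

Moreover, $v_\infty$ is the only solution that tends to $(1,0)$ along the ray.
Indeed, the determinant of two such solutions tends to zero, while its modulus
cannot decrease on a progressive path. High in any vertical strip
$\re\Lambda$ is bounded and $g\to0$, so the limit is the same on all vertical
lines. Hence $v_\infty$ depends on the line $\ell$ but not on the base point $x$.

\subsection{Flux}

Choose a smooth function $0\le\chi(\sigma)\le1$, equal to $1$ for
$\sigma\le1.6$ and to $0$ for $\sigma\ge1.9$. From now on
\begin{equation}\label{eq:mix}
 v=\chi v_\infty+(1-\chi)v_R ,
\end{equation}
and $F$ is the corresponding solution (\ref{eq:ab}). On a real subinterval of
$(-1,1)$ where $\ell>0$, the flux $J=\im(\bar F\ell F')=|a|^2-|b|^2$ is
constant. We claim that at $\zeta=x$
\begin{equation}\label{eq:flux}
 J\ge1/2 .
\end{equation}

Let $\sigma\le3/2$, so that $v=v_\infty$ and $\ell(0)>0$. On the imaginary
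axis $\zeta=it$, both $p$ and $ig$ are real, and
\[
 \frac d{dt}(|a|^2-|b|^2)=-4p\,\re(1/\ell)\,|b|^2\le0 .
\]
The limit at infinity is $1$. Hence $J\ge1$ at $\zeta=0$, and so at $\zeta=x$.

Let $\sigma>3/2$. Then $v(\zeta_1)=V(\zeta_1)+O(\varepsilon_1^3)$. Consider the
segment from the real point $\tilde x=x-(R/16)\sgn s$ to $\zeta_1$. On it
$r\asymp r_1$. It is progressive, because $|\arg p|\le\pi/4$,
$|\arg\ell|\le\arcsin\frac14$, and its angle with the vertical is
$\arctan\frac14$. Variation of constants gives
$v(\tilde x)=V(\tilde x)+O(\varepsilon_1^3)$. Thus $J=1+O(\eta)$, which proves
Eq.~(\ref{eq:flux}).

\subsection{Phase at a turning point}

Take $x=1$, and let $u_\ell$ be the real solution of Eq.~(\ref{eq:tangent})
that decays in the right forbidden region. Then
\begin{equation}\label{eq:phase}
 \arg\left(F\,\ell u_\ell'-u_\ell\,\ell F'\right)
 =\frac\pi4+O(\eta^2)\pmod\pi .
\end{equation}
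This is where the solvability of the Morse oscillator enters.

For $s\ne0$ put $Z=2\ell/s^2$, $\kappa=\ell(0)/s^2$ and
$\mu^2=\kappa^2-s^{-2}$. Equation~(\ref{eq:tangent}) has the solutions
$Z^{-1/2}W_{\pm\kappa,\mu}(\pm Z)$. For fixed parameters, the Whittaker function
obeys $W_{\kappa,\mu}(Z)=e^{-Z/2}Z^\kappa[1+O(1/Z)]$ in $|\arg Z|\le\pi$, and
the expansion may be differentiated \cite{dlmf}. These solutions are therefore
asymptotic to multiples of $p^{-1/2}e^{\mp iS}$ throughout $\im\zeta\ge0$. By
uniqueness, the second one is proportional to the solution $F_\infty$ defined
by $v_\infty$. For $s=0$, $u_\ell$ is a Weber function, asymptotic to a multiple
of $p^{-1/2}e^{-iS}$ in $0\le\arg\zeta<3\pi/4$ \cite{dlmf}. Note that
$p=-i\sqrt{\zeta^2-1}$ for real $\zeta>1$.

For $s\ge0$ we may thus normalize
\[
 u_\ell=e^{-i\pi/4}p^{-1/2}e^{-iS}(\tilde a+\tilde b),
\]
where $(\tilde a,\tilde b)$ solves Eq.~(\ref{eq:system}) with $-\Lambda$ in
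place of $\Lambda$ and tends to $(1,0)$ in the first quadrant. The Wronskian in
Eq.~(\ref{eq:phase}) is the constant
\[
 -2e^{i\pi/4}(a\tilde a-b\tilde b).
\]
If $\sigma\le3/2$, its value at $i\infty$ is $-2e^{i\pi/4}$. If $\sigma>3/2$, we
use the horizontal ray from $\zeta_1$ to the right. It is progressive for
$-\Lambda=2\sqrt{\zeta^2-1}/\ell$, whose numerator and denominator both lie in
the first quadrant. The argument of Eq.~(\ref{eq:err-a}) gives
$(\tilde a,\tilde b)=\sum_{j\le3}(-1)^jv_j+O(\varepsilon_1^3)$ at $\zeta_1$. The
first-order terms cancel in the Wronskian, and
$a\tilde a-b\tilde b=1+O(\eta^2)$.

For $s<0$ we have $\sigma=0$, and the line vanishes at $x_\ell=1+R$. Here
$u_\ell$ is $(x_\ell-\zeta)^\mu$ times a real entire function, with
$\mu=\sqrt{x_\ell^2-1}/|s|$. Passing above $x_\ell$ gives $u_\ell$ the phase
$e^{-i\pi\mu}$ and gives $e^{iS}$ the phase $e^{i\pi\mu}$. On
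$(x_\ell,\infty)$ the solution $F=F_\infty$ is recessive, so it has a constant
phase, namely that of $p^{-1/2}e^{iS}$, which is $e^{i\pi/4+i\pi\mu}$. The
Wronskian is a real multiple of $e^{i\pi/4}$, and it is nonzero by
Eq.~(\ref{eq:flux}). This completes the proof of Eq.~(\ref{eq:phase}).

The reflection $\zeta\to-\bar\zeta$ gives the same statement at $x=-1$, with
$-\pi/4$ in place of $\pi/4$.

\section{Quantum harmonic oscillator with arbitrary mass}\label{sec:proof}

\subsection{Allowed region}

We now let the point of tangency move. Denote by $v(x)=(a,b)$ the vector
(\ref{eq:mix}) of the tangent at $x$, evaluated at $\zeta=x$. It is locally
Lipschitz in $(-1,1)$. Since $\partial_x\ell(\zeta)=f''(x)(\zeta-x)$, the chain
rule gives, almost everywhere,
\begin{equation}
 v'=Mv+w,\qquad
 w=f''\left[\chi\,\partial_sv_\infty+(1-\chi)\,\partial_sv_R\right]+\tilde w,
\end{equation}
where $\ell=f(x)$ in $M$, and
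\[
 \tilde w=(1-\chi)\frac{d\zeta_1}{dx}\,T(0,R/4)\,(0,\rho(\zeta_1))
 +\frac{d\chi}{dx}(v_\infty-v_R).
\]
The term $\tilde w$ is present only for $\sigma>3/2$. There
$|R'|\le1+\eta R/|s|$, and Eq.~(\ref{eq:slope}) implies
$|d\zeta_1/dx|/r_1+|d\chi/dx|\lesssim\eta/|s|$. Hence
\begin{equation}\label{eq:wt}
 \|\tilde w\|\lesssim\left(\frac{P_1}p\right)^{1/2}
 \frac{\eta\,\varepsilon_1^3}{|s|}\lesssim\frac{\eta^3}{(P_1p)^{1/2}}
 \le\frac{\eta^3}{(P_*p)^{1/2}} .
\end{equation}

Consider the Wronskian of the true eigenfunction with the tangent wave,
\begin{equation}
 \mathcal W(x)=\left(F\,Du-u\,\ell F'\right)_{\zeta=x}=a\alpha+b\bar\alpha,
 \qquad \alpha=p^{-1/2}Du-ip^{1/2}u .
\end{equation}
Equation~(\ref{eq:red}) reads $\alpha'=-i(p/f)\alpha-g\bar\alpha$, so
\begin{equation}
 \mathcal W'=-i\frac pf\,\mathcal W+w_1\alpha+w_2\bar\alpha .
\end{equation}
By Eq.~(\ref{eq:flux}),
$|\mathcal W|\ge(|a|-|b|)|\alpha|\gtrsim|\alpha|/\|v\|$. With
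Eqs.~(\ref{eq:key}) and (\ref{eq:wt}), this gives
\[
 \left|\frac{\mathcal W'}{\mathcal W}+i\frac pf\right|
 \lesssim\|v\|\,\|w\|\lesssim\frac\eta p .
\]
Where $\varepsilon_0\le1$ we use Eq.~(\ref{eq:fine}) instead. Together the two
estimates say that
\begin{equation}
 \frac d{dx}\arg\mathcal W=-\frac pf+kf''
 +O\!\left(\frac\eta p\left[\min(1,\varepsilon_0)+\eta^2\right]\right).
\end{equation}

The function $\mathcal W$ extends continuously to $x=\pm1$, because the data of
$F$ at a small positive height are continuous in $x$ and
Eq.~(\ref{eq:tangent}) is regular at the turning points. It does not vanish
there, by Eq.~(\ref{eq:flux}). Since $\varepsilon_0\le hd^{-3/2}$ and
$p\asymp d^{1/2}$, integration gives
\begin{equation}\label{eq:allowed}
 \arg\mathcal W\Big|_{-1}^{1}
 =-\pi\nu+\pi\delta_n^{(1)}+O(\eta h^{1/3}+\eta^3).
\end{equation}

\subsection{Forbidden regions}

It remains to compare $u$ with $u_\ell$ at a turning point. For $x\ge1$ put
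$\xi=x-1$, $Q=x^2-1$, $f_1=f(1)$ and $s=f'(1)$, and let $\ell$ be the tangent at
$1$. Extend $f$ and $\ell$ by zero beyond their zeros, and set
$\varphi=\max(f,\ell)$.

Each profile $\psi\in\{f,\ell,\varphi\}$ has, on the interval where it is
positive, a principal solution $u_\psi$ of $\psi(\psi u')'=Qu$ with
$u_\psi(1)=1$. The function $z_\psi=-\psi u_\psi'/u_\psi\ge0$ satisfies
\begin{equation}\label{eq:riccati}
 \psi z_\psi'=z_\psi^2-Q .
\end{equation}
We shall prove that
\begin{equation}\label{eq:tail}
 |z_f(1)-z_\ell(1)|\lesssim\eta f_1^{2/3}.
\end{equation}

By Eq.~(\ref{eq:h}), the point $1-\sqrt{f_1}/2$ lies in $[-1,1]$. Positivity
of $f$ there gives $s\le3\sqrt{f_1}$, and so $\psi\le28f_1+\xi^2/3$. At a finite
endpoint $\psi$ vanishes at least linearly. In all cases $\int Q\,dx/\psi$
diverges. It follows that $z_\psi\ge\sqrt Q$, since otherwise
Eq.~(\ref{eq:riccati}) would drive $z_\psi$ to negative values. In particular
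$z_\psi$ is nondecreasing.

For $\xi\ge\xi_0=25f_1^{2/3}$ we have
$\xi\sqrt Q\ge\frac{\sqrt2}3\xi^{3/2}+\frac23\xi^2\ge2\psi$. Therefore
\begin{equation}\label{eq:decay}
 u_\psi\le\min\{1,(\xi_0/\xi)^2\}.
\end{equation}
At the end of the interval $\sqrt Q\,u_\psi\to0$. Also $\psi u_\psi'\to0$,
because a nonzero limit would bound $u_\psi$ below by a multiple of
$\int_xdx'/\psi$, contrary to Eq.~(\ref{eq:decay}).

Next we show that $z=z_\varphi$ satisfies
\begin{equation}\label{eq:zprime}
 0\le\xi z'\le2z .
\end{equation}
If $z(x)<2s$, this follows from $\varphi\ge s\xi$ and
Eq.~(\ref{eq:riccati}). If $z(x)\ge2s$, then $\varphi'\le s+\eta\xi\le z$ from
$x$ onwards, so $\varphi(x')/\varphi(x)\le e^{I}$, where
$I=\int_x^{x'}z\,dx/\varphi$. Integrating
$[(\varphi u_\varphi')^2-Qu_\varphi^2]'=-2xu_\varphi^2$ up to the end of the
interval, we find
\[
 z'(x)=\int_x\frac{2x'e^{-2I}}{\varphi(x)}\,dx'
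 \le\int\frac{2x'}{z(x')}\,e^{-I}dI\le\frac{2x}{\sqrt Q}.
\]
Since $x\xi\le Q$, Eq.~(\ref{eq:zprime}) follows.

For $\psi=f$ or $\ell$, let
$G=\exp[-\int_1^x(z_\varphi+z_\psi)\,dx/\psi]\le u_\varphi u_\psi$.
Equation~(\ref{eq:riccati}) gives
$[(z_\varphi-z_\psi)G]'=-(\varphi-\psi)z_\varphi'G/\psi$, and
$(z_\varphi-z_\psi)G$ vanishes at the end of the interval of $\psi$. Since
$0\le\varphi-\psi\le\eta\xi^2/2$,
\begin{equation}\label{eq:diff}
 0\le z_\varphi(1)-z_\psi(1)=\int\frac{\varphi-\psi}{\psi}\,z_\varphi'G\,dx
 \le\eta\int\xi\,(-G')\,dx\le\eta\int G\,dx\le2\eta\xi_0 .
\end{equation}
This proves Eq.~(\ref{eq:tail}).

To convert it into a phase, note that
$\mathcal W(1)=-u(1)[z_f(1)F+\ell F']$, and that for real $z$
\begin{equation}\label{eq:darg}
 \left|\partial_z\arg(zF+\ell F')\right|=\frac J{|zF+\ell F'|^2}\le2|F(1)|^2 .
\end{equation}
On the segment $\zeta=1+it$, $t\le t_*$, we have $|e^{iS}|\le1$ and
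$\|v\|\lesssim(P_*/P)^{1/2}$. Thus $|\ell F'|\lesssim P_*^{1/2}$ on it, and
$|F|\lesssim P_*^{-1/2}$ at its top. Put $\ell_*=f_1+|s|t_*=t_*P_*$. Then
$|\ell|\gtrsim f_1^{1/3}(\ell_*t/t_*)^{2/3}$, and integration of $F'$ gives
\begin{equation}\label{eq:F1}
 |F(1)|\lesssim P_*^{-1/2}(\ell_*/f_1)^{1/3},\qquad
 f_1^{2/3}|F(1)|^2\lesssim t_*^{2/3}P_*^{-1/3}\le t_*^{1/2}\lesssim h^{1/3}.
\end{equation}
The last step uses $t_*P_*\le h(1+t_*)$ and $h\lesssim1$.
Equations~(\ref{eq:phase}), (\ref{eq:tail}), (\ref{eq:darg}) and
(\ref{eq:F1}), and their mirror images, lead to
\begin{equation}\label{eq:ends}
 \arg\mathcal W(\pm1)=\pm\frac\pi4+O(\eta h^{1/3}+\eta^2)\pmod\pi .
\end{equation}

\subsection{Energy levels}

Combining Eqs.~(\ref{eq:allowed}) and (\ref{eq:ends}), we arrive at
\begin{equation}\label{eq:mod}
 \delta_n-\delta_n^{(1)}=N+O(\eta h^{1/3}+\eta^2),\qquad N\in\mathbb Z .
\end{equation}
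For small $\eta_0$, the number $\delta_n$ is thus within $1/4$ of $N$.

To identify $N$, keep the physical mass fixed and replace $\hbar$ by
$\lambda\hbar$, $0<\lambda\le1$. Then $\eta$ becomes $\lambda\eta$. By the
min--max principle, $E_n$ stays below the threshold and is continuous in
$\lambda$, so $N$ does not depend on $\lambda$. As $\lambda\to0$, the harmonic
approximation $E_n=\lambda\hbar\omega_0(n+\frac12)+o(\lambda)$ holds
\cite{simon}; it extends to our wells by comparison with smooth ones. It gives
$\delta_n\to0$. Hence $N=0$, and Eq.~(\ref{eq:main-a}) follows from
$h\lesssim1$.

Finally, let $f_{\max}=\max f(\pm1)$. If $f_{\max}\ge4\eta$, comparison with
the secant gives $f\ge f_{\max}(1\pm x)/4$ on $[-1,1]$ for one choice of sign.
Then $n+\frac14\le\nu\le4/f_{\max}$. By Eq.~(\ref{eq:h}), in all cases
\[
 h\lesssim\eta+\frac1{n+1},
\]
and Eq.~(\ref{eq:mod}) becomes Eq.~(\ref{eq:main-b}). The derivation of
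Eqs.~(\ref{eq:main}) is complete.

\section{Sharpness and the semiclassical limit}\label{sec:sharp}

\subsection{Sharpness}

In the original variables, the profile $f=1+\beta x^2$, $\beta>0$, is mapped
into the P\"oschl--Teller potential $x^2=\beta^{-1}\tan^2(\sqrt\beta\,y)$. Here
$\eta=2\beta x_0^2$, and the well-known levels and the action are given by
\[
 \frac{\sqrt{1+\beta A_n^2}}{\beta x_0^2}
 =n+\frac12+\sqrt{\frac14+\frac4{\eta^2}},\qquad
 \nu=\frac{\sqrt{1+\beta A^2}-1}{\beta x_0^2}.
\]
For every $n$, therefore,
\begin{equation}\label{eq:pt}
 \delta_n=\frac{\sqrt{16+\eta^2}-4}{2\eta}=\frac\eta{16}+O(\eta^3).
\end{equation}
The order $\eta$ in Eq.~(\ref{eq:main-a}) cannot be improved. By
Eq.~(\ref{eq:main-b}), its best constant tends to $1/16$ in the joint limit
$\eta\to0$, $n\to\infty$.

The exponent $1/3$ is also optimal. Take $f=1+(|x|-1)_+^2$, and for each large
$n$ choose $\hbar$ so that $A_n=1$. In reduced variables $f=\ell=h$ on
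$[-1,1]$, $\eta=2h\asymp1/n$ and $\delta_n^{(1)}=0$. Now $w=0$, and
Eq.~(\ref{eq:phase}) has no error term. Only the two forbidden regions
contribute to $\delta_n$, and by symmetry they contribute equally.

For each fixed $K$, the function $z_f$ is at most a $K$-dependent multiple of
$h^{1/3}$ on $\xi\le Kh^{2/3}$, since otherwise the solution of
Eq.~(\ref{eq:riccati}) would blow up. As $z_f\ge\sqrt{2\xi}$, we can fix $K$ so
that $z_f$ increases by at least $h^{1/3}$ between $\xi=h^{2/3}$ and
$\xi=Kh^{2/3}$. On that interval $G\gtrsim1$, so the identity in
Eq.~(\ref{eq:diff}) gives $z_f(1)-z_\ell(1)\gtrsim\eta h^{2/3}$. In
Eq.~(\ref{eq:darg}) we have $|zF+\ell F'|^2\lesssim h^{1/3}$. Hence
\begin{equation}
 |\delta_n-\delta_n^{(1)}|\gtrsim\eta h^{1/3}
 \asymp\eta\left(\eta+\frac1{n+1}\right)^{1/3}.
\end{equation}

\subsection{Number of bound states}

Let $E_{\rm th}$ be finite and
$\nu_{\rm th}=\lim_{E\uparrow E_{\rm th}}\nu(E)\le\infty$. Then the $n$th level
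below the threshold
\begin{equation}
 \text{exists if }\ n+\tfrac12<\nu_{\rm th}-C\eta,\qquad
 \text{and does not exist if }\ n+\tfrac12\ge\nu_{\rm th}+C\eta .
\end{equation}
The second statement is immediate from Eq.~(\ref{eq:main-a}). For the first,
replace $\hbar$ by $\lambda\hbar$ again. The level exists for small $\lambda$.
If it first reached the threshold at some $\lambda\le1$,
Eq.~(\ref{eq:main-a}) would give $\nu_{\rm th}/\lambda\le n+\frac12+C\eta$, a
contradiction. The WKB count is therefore exact unless $\nu_{\rm th}$ lies
within $C\eta$ of a half-integer.

\subsection{Uniform correspondence}

Fix a mass for which $f''$ is also continuous near the origin. Then
\begin{equation}\label{eq:uniform}
 \sup_{n:\,E_n<E_{\rm th}}|\delta_n-\delta_n^{(1)}|=o(\hbar)
 \qquad(\hbar\to0).
\end{equation}
By Eq.~(\ref{eq:main-b}), it suffices to prove this for each fixed $n$. We have
\[
 x(y)^2=y^2+f'(0)y^3+\left[\tfrac7{12}f'(0)^2+\tfrac13f''(0)\right]y^4+o(y^4).
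\]
The second-order expansion of a low-lying level \cite{simon}, applied to smooth
wells above and below this one, and the expansion of the action give
\[
 \delta_n=x_0^2\left[c_nf'(0)^2+c_n'f''(0)\right]+o(\hbar),
\]
with coefficients independent of $f$. The mass (\ref{eq:dcb}) shows that
$c_n=0$, and Eq.~(\ref{eq:pt}) shows that $c_n'=1/16$. Since
$\delta_n^{(1)}=x_0^2f''(0)/16+o(\hbar)$, Eq.~(\ref{eq:uniform}) follows.

In particular, if $f''$ has a positive lower bound, then $\delta_n>0$ for all
levels at once when $\hbar$ is small, and the WKB energies are lower bounds. If
$f''$ has a negative upper bound, then $\delta_n<0$ for all levels.

\section{Conclusions}

The exactness of the WKB rule for the mass $m_0/(1+\gamma x)^2$ is the case
$\eta=0$ of an inequality that holds whenever $m^{-1/2}$ has bounded second
derivative. The error is controlled by that derivative alone, uniformly in the
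mass, in $\hbar$ and in the level. The reason is that the phase measured
against the tangent Morse wave advances exactly with the classical action as
long as the tangent does not turn, and that a turn $ds$ changes it by at most a
constant times $|ds|/p$.

We have not computed the constant $C$. It is at least $1/16$, and whether
Eq.~(\ref{eq:main-a}) holds with this value for all levels and all $\eta$
remains open. The hypothesis on $f''$ admits Morse-type and Coulomb-type tails
in the deformed space. It excludes tails $-y^{-\alpha}$ with $\alpha>1$, for
which the theorems of Refs.~\cite{yafaev,dmy} still apply away from the
threshold.

\end{document}
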